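\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}

\begin{document}

\title{Uniformly disconnected Julia sets and semi-hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Vellis proved that a totally disconnected Julia set of a hyperbolic uniformly quasiregular (UQR) map of $\S^n$ is uniformly disconnected. We find the exact condition: such a Julia set is uniformly disconnected if and only if the map is semi-hyperbolic. For rational maps this can be read off from the critical orbits. We show that for $n\geq 3$ it cannot, even when the Julia set contains a single branch point and that point is mapped to a repelling fixed point. We also prove that the extra dimension in the realization theorem of Fletcher and Vellis is needed for every $n\geq 3$. For this purpose we construct a self-similar wild Cantor set in each $\R^n$, $n\geq 3$.
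\end{abstract}

\maketitle

\section{Introduction}

By the uniformization theorem of David and Semmes \cite{DS}, a compact subset of $\R^n$ is a quasisymmetric copy of the middle-third Cantor set $\mathcal C$ precisely when it is uniformly perfect and uniformly disconnected. The Julia set $J(f)$ of a UQR map $f:\S^n\to\S^n$ is always uniformly perfect \cite{FN}, so for Julia sets only the second property is at issue.

Fletcher and Vellis \cite{FV} call $f$ \emph{hyperbolic} if $J(f)$ misses the post-branch set $\mathcal P(f)$, the closure of the forward orbit of the branch set $\mathcal B(f)$. They proved that a totally disconnected Julia set of a hyperbolic UQR map is uniformly disconnected. In the other direction, they proved that for $n\geq3$ every compact, uniformly perfect and uniformly disconnected subset of $\S^n$ is the Julia set of a hyperbolic UQR map of $\S^{n+1}$. The hyperbolic case has been studied further by Fletcher, Stoertz and Vellis \cite{FSV}, who found topological restrictions in $\S^3$, and by Nicks \cite{Ni}, who obtained maps of polynomial type. The non-hyperbolic case was raised as a problem in \cite{FV}.

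Our main result determines all UQR maps whose Julia set is quasisymmetric to $\mathcal C$. Following Carleson, Jones and Yoccoz \cite{CJY}, we call $f$ \emph{semi-hyperbolic} if there are $\delta>0$ and $N\geq1$ such that, for all $y\in J(f)$ and $k\geq1$, the iterate $f^k$ is at most $N$-to-one on each component of $f^{-k}(B(y,\delta))$. Hyperbolic maps satisfy this with $N=1$. Weak tangents are recalled in section \ref{sec:prelims}.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $f:\S^n\to\S^n$ be a UQR map with totally disconnected Julia set. The following are equivalent.
\begin{enumerate}[(i)]
\item $J(f)$ is uniformly disconnected.
\item $f$ is semi-hyperbolic.
\item $f$ has a fixed point in its Fatou set, and the complement of every weak tangent of $J(f)$ is connected and dense in $\R^n$.
\end{enumerate}
\end{theorem}

Condition (ii) is topological, so uniform disconnectedness of the Julia set is preserved by topological conjugacies between UQR maps. Condition (iii) gives a criterion which does not mention the branch set at all. We write $\dim_A$ for the Assouad dimension.

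\begin{corollary}\label{cor:dim}
Let $n\geq3$ and let $f:\S^n\to\S^n$ be a UQR map with an attracting fixed point and totally disconnected Julia set. If $\dim_AJ(f)<n-1$, then $J(f)$ is uniformly disconnected.
\end{corollary}

A rational map is semi-hyperbolic if and only if it has no parabolic cycle and no recurrent critical point in its Julia set \cite{Mane,CJY}; see also \cite[\S4.2]{HP}. So these two conditions decide whether a planar Cantor Julia set is quasisymmetric to $\mathcal C$. For polynomials, their necessity also follows from the John domain theorem of \cite{CJY}. One would like a similar criterion in higher dimensions, but it fails in the simplest possible situation.

\begin{theorem}\label{thm:examples}
For each $n\geq3$ there are UQR maps $f_1,f_2:\S^n\to\S^n$ with the following properties. For $f=f_1$ and for $f=f_2$, the Julia set is a Cantor set whose complement is an attracting basin, and
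\[ \mathcal B(f)\cap J(f)=\{c\},\qquad \mathcal P(f)\cap J(f)=\{c,f(c)\},\]
where $f(c)\neq c$ is a repelling fixed point. The set $J(f_1)$ is uniformly disconnected. The set $J(f_2)$ is not, and $\dim_AJ(f_2)=n$.
\end{theorem}

Thus the theorem of \cite{FV} misses some maps in every dimension, and yet for $n\geq3$ its hypothesis cannot be relaxed to finiteness of $\mathcal P(f)\cap J(f)$, even with an attracting basin. Other kinds of non-hyperbolic behaviour were known: there are UQR maps with parabolic fixed points \cite{HMM}, and Fletcher and Martin \cite{FM} constructed one whose Julia set is a segment containing a single branch point.

We then turn to the converse direction. The passage from $\S^n$ to $\S^{n+1}$ was known to be necessary for hyperbolic maps when $n=3$ \cite{FV,FSV}. It is in fact always necessary.

\begin{theorem}\label{thm:optimal}
For each $n\geq3$ there is a compact, uniformly perfect and uniformly disconnected set $E\subset\S^n$ which is not the Julia set of any UQR map of $\S^n$, hyperbolic or not.
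\end{theorem}

As in the three-dimensional example of \cite{FV}, the set $E$ is the union of a tame and a wild Cantor set. The difficulty is to make the wild one uniformly disconnected. Garity and Repov\v s \cite{GR} asked whether self-similar wild Cantor sets exist in $\R^n$ for $n\geq4$. Pankka and Wu \cite[Appendix]{PW} found a quasi-self-similar one in $\R^4$ and left even this weaker question open for $n\geq5$. We answer both questions.

\begin{theorem}\label{thm:wild}
For each $n\geq3$ there are a compact set $M\subset\R^n$, diffeomorphic to the product of an $(n-2)$-torus and a disc, and finitely many contracting similarities mapping $M$ onto disjoint subsets of $\inte M$, whose attractor $X$ has non-simply connected complement. More precisely, the meridian of $M$ is not contractible in $\R^n\setminus X$.
\end{theorem}

We do not know whether the bound $n-1$ in Corollary \ref{cor:dim} can be raised to $n$. By Theorem \ref{thm:examples}, some bound is needed.

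Section \ref{sec:prelims} collects background. Theorem \ref{thm:main} and Corollary \ref{cor:dim} are proved in section \ref{sec:main}, Theorem \ref{thm:examples} in section \ref{sec:examples}, and Theorems \ref{thm:optimal} and \ref{thm:wild} in section \ref{sec:wild}.

\section{Preliminaries}\label{sec:prelims}

We identify $\S^n$ with $\R^n\cup\{\infty\}$. Whenever $J(f)\neq\S^n$ we conjugate by a rotation so that $\infty\notin J(f)$, and we use Euclidean balls and distances. This affects none of the properties above. The closed unit ball is denoted by $\B$. If $X$ is a ball, then $sX$ is the concentric ball with $s$ times the radius.

\subsection{Quasiregular maps}

We refer to \cite{Ri} for definitions and for the following facts. Non-constant quasiregular maps are discrete, open and sense-preserving. The local index $i(x,g)$ is multiplicative under composition, and exceeds $1$ exactly on $\mathcal B(g)$.
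\begin{enumerate}[(Q1)]
\item There is $q=q(n,K)$ such that a non-constant $K$-quasiregular map $\R^n\to\S^n$ omits at most $q$ points, and a family of $K$-quasiregular maps omitting $q+1$ fixed points is normal \cite{Mi}.
\item A locally uniform limit $g$ of $K$-quasiregular maps $g_j$ on a domain is quasiregular or constant. If $g$ is non-constant, then each compact subset of the image of $g$ lies in the image of $g_j$ for large $j$.
\item If $g$ is $K$-quasiregular and at most $N$-to-one on $V$, then $\Mod\Gamma\leq KN\Mod g\Gamma$ for every path family $\Gamma$ in $V$.
\item If $g:\S^n\to\S^n$ is non-constant and $E$ is a domain or a continuum, then $g$ maps each component of $g^{-1}(E)$ onto $E$.
\end{enumerate}

We also use two extension results. By Sullivan's Annulus Theorem \cite[Theorem 3.17]{TV}, if $\alpha$ is a sense-preserving quasiconformal map of $\R^n$ with $\alpha(\B)=\B$, then some quasiconformal map agrees with $\alpha$ on $\B$ and with the identity outside $2\B$. By the disc theorem \cite[Chapter 8]{Hi}, sense-preserving smooth embeddings of finitely many disjoint closed balls of a connected oriented manifold into that manifold, with disjoint images, extend to a compactly supported diffeomorphism.

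\subsection{UQR mappings}

A \emph{UQR map} is a non-injective map $f:\S^n\to\S^n$ all of whose iterates are $K$-quasiregular for one $K$. The Fatou set $F(f)$ is the set where the iterates are locally normal, and $J(f)$ is its complement. The Julia set is perfect and completely invariant, and $J(f^m)=J(f)$. If an open set meets $J(f)$, then its forward images cover $\S^n$ apart from finitely many exceptional points, which lie in $F(f)$; see \cite{HMM} and \cite[Chapter 21]{IM}. The next lemma is standard, and we include a proof for convenience.

\begin{lemma}\label{lem:expand}
For each $\rho>0$ there is $k_0$ such that $f^k(B(x,\rho))\supset J(f)$ for all $x\in J(f)$ and $k\geq k_0$.
\end{lemma}

\begin{proof}
By compactness and invariance, it suffices to show that each open set $U$ meeting $J(f)$ has an iterate containing $J(f)$. Choose balls $U_0,\dots,U_q\subset U$ centred on $J(f)$, with disjoint closures. By Miniowitz's version of Zalcman's lemma \cite{Mi}, suitable rescalings of iterates of $f$ on $U_i$ converge to a non-constant $K$-quasiregular map $\R^n\to\S^n$. By (Q1) and (Q2), some forward image of $U_i$ contains one of $U_0,\dots,U_q$. Hence $f^m(U_i)\supset U_i$ for some $i$ and some $m\geq1$. The open sets $f^{lm}(U_i)$ increase with $l$ and cover $J(f)$, so one of them contains $J(f)$.
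\end{proof}

If $J(f)$ is totally disconnected, then $F(f)$ is connected and dense, and $f$ is not injective on it. The classification of invariant Fatou components \cite[Propositions 4.6 and 4.9]{HMM}, in the form recorded in \cite[Theorem 2.3]{FM}, then gives the following.

\begin{lemma}\label{lem:dichotomy}
Suppose that $J(f)$ is totally disconnected. Then either $f^k$ converges locally uniformly on $F(f)$ to a fixed point in $F(f)$, or a subsequence converges locally uniformly on $F(f)$ to a constant in $J(f)$.
\end{lemma}

\subsection{Weak tangents}

A compact set $X\subset\R^n$ is \emph{uniformly disconnected} if there is $c\geq1$ such that, for $0<r<\diam X$, each $x\in X$ lies in a set $E\subset X$ with $\diam E\leq r$ and $\dist(E,X\setminus E)\geq r/c$. A \emph{weak tangent} of $X$ is a closed set $T\subset\R^n$ which is a limit, in the local Hausdorff sense, of sets $(X-x_j)/r_j$ with $x_j\in X$ and $r_j\to0$. Every such sequence has a convergent subsequence, and $\dim_AT\leq\dim_AX$ \cite[\S6.1]{MT}.

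\begin{lemma}\label{lem:tangent}
If $X$ is uniformly disconnected, then all its weak tangents are totally disconnected. If it is not, then some weak tangent contains a continuum joining $0$ to the unit sphere.
\end{lemma}

\begin{proof}
In the first case let $a\neq b$ be points of a weak tangent $T$. Apply the definition in the rescaled sets, at points tending to $a$ and with $r=|a-b|/2$. A subsequential limit of the resulting sets $E$ is open and closed in $T$, and contains $a$ but not $b$.

In the second case there are $x_j\in X$ and $r_j<\diam X$ such that the set of points reached from $x_j$ by chains in $X$ with steps less than $r_j/j$ has diameter greater than $r_j$. Rescale at $x_j$ by $r_j/\sqrt j$ and stop such a chain when it first leaves the unit ball. A subsequential limit of these chains is the required continuum.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

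Throughout this section $J=J(f)$ is totally disconnected. Given $x_j\in J$ and $r_j>0$, we write $A_j(z)=x_j+r_jz$. We begin with the necessity of semi-hyperbolicity. The proof is a rescaling argument of the kind used for conical points in \cite{MM}.

\begin{proposition}\label{prop:necessary}
If $J$ is uniformly disconnected, then $f$ is semi-hyperbolic.
\end{proposition}

\begin{proof}
Suppose not. By (Q4) there are $x_j\in J$ and $k_j\geq1$ such that, with $y_j=f^{k_j}(x_j)$, the map $f^{k_j}$ takes some value more than $j$ times in the component $V_j$ of $f^{-k_j}(B(y_j,1/j))$ containing $x_j$. In particular $k_j\to\infty$.

Fix $\delta<\frac12\diam J$ so small that $f$ is bounded on the $\delta$-neighbourhood of $J$. Let $r_j$ be the largest radius for which
\begin{equation}\label{eq:radius}
f^{k_j}(B(x_j,r_j))\subset B(y_j,\delta).
\end{equation}
By Lemma \ref{lem:expand}, $r_j\to0$. We pass to subsequences freely, and assume that $A_j^{-1}(J)\to T$. By Lemma \ref{lem:tangent}, $T$ is totally disconnected, so $T\cap\B$ lies in a compact relatively open subset $T_0$ of $T$. A component of a small neighbourhood of $T_0\cup\B$ is then a bounded domain $\Omega\supset\B$ with $\partial\Omega\cap T=\emptyset$.

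Let $m_j$ be the least $m\geq0$ such that $f^m(A_j(\Omega))\not\subset B(f^m(x_j),\delta)$. Then $m_j\leq k_j$ by the maximality of $r_j$, and $m_j\geq1$ for large $j$. Put $g_j=f^{m_j}\circ A_j$. By the minimality of $m_j$, the maps $g_j$ are uniformly bounded on $\Omega$. On each compact subset of $\R^n\setminus T$ they omit $J$ for large $j$. By (Q1) they are therefore normal near every point of $\overline\Omega$, and we may assume that $g_j\to g$ uniformly on $\overline\Omega$. Since $\sup_\Omega|g_j-g_j(0)|\geq\delta$, the map $g$ is non-constant on $\Omega$.

We have $g(0)\in J$, and by (Q2) the sets $g_j(B(0,1))$ contain a fixed ball about $g(0)$ for large $j$. By \eqref{eq:radius}, the image of this ball under $f^{k_j-m_j}$ does not contain $J$. Lemma \ref{lem:expand} shows that $k_j-m_j$ is bounded, and we may assume that it is a constant $l$. Thus $f^{k_j}\circ A_j$ converges uniformly on $\B$ to the non-constant quasiregular map $G=f^l\circ g$.

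Choose $s\in(0,1)$ such that $G\neq G(0)$ on $\partial B(0,s)$. For large $j$, the image of $\partial B(x_j,sr_j)$ under $f^{k_j}$ misses $B(y_j,1/j)$, so $V_j\subset B(x_j,sr_j)$. Moreover, the degree of $f^{k_j}$ on $B(x_j,sr_j)$ over any point of $B(y_j,1/j)$ equals the degree of $G$ on $B(0,s)$ over $G(0)$. This bounds the multiplicity of $f^{k_j}$ on $V_j$ independently of $j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:attracting}
If $f$ is semi-hyperbolic, then it has a fixed point in $F(f)$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:dichotomy}, a subsequence $f^{k_j}$ tends to some $p\in J$ on $F(f)$. Let $\delta,N$ be the constants of semi-hyperbolicity. Choose $m$ and a point of $F(f)$ with more than $N$ preimages under $f^m$, and join these preimages by a continuum in $F(f)$. For large $j$ this continuum lies in one component of $f^{-k_j}(B(p,\delta))$, and $f^{k_j}$ identifies more than $N$ of its points. This is a contradiction.
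\end{proof}

For the rest of the section we assume that $f$ has a fixed point in $F(f)$, and we place it at $\infty$. By Lemma \ref{lem:dichotomy}, $f^k\to\infty$ locally uniformly on $F(f)$. Take a continuum in $F(f)$ containing $f^{-1}(\infty)$ and a neighbourhood of $\infty$, and let $H$ be the union of this continuum and its forward images. Then $H\subset F(f)$ is a continuum and $f(H)\subset H$.

Each set $f^{-k}(H)$ is a continuum containing $H$. Indeed, if this holds for $k$, then by (Q4) every component of $f^{-k-1}(H)$ contains a point of $f^{-1}(\infty)$, and so meets the connected set $H\subset f^{-k-1}(H)$.

\begin{lemma}\label{lem:criterion}
Suppose that there are $\eta,r_0>0$ such that for all $x\in J$ and $r<r_0$ there is $k\geq0$ with
\[ f^k(B(x,r))\cap H=\emptyset\qquad\text{and}\qquad \diam f^k(\overline B(x,r/2))\geq\eta.\]
Then $J$ is uniformly disconnected.
\end{lemma}

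\begin{proof}
Let $T=\lim A_j^{-1}(J)$ be a weak tangent, and let $k_j$ correspond to $x_j,r_j$. A subsequence of $f^{k_j}\circ A_j$ converges on $B(0,1)$ to a non-constant quasiregular map $g$, and $g(T\cap B(0,1))\subset J$. As $g$ is discrete and $J$ is totally disconnected, $T\cap B(0,1)$ contains no non-degenerate continuum. Now apply Lemma \ref{lem:tangent}.
\end{proof}

The sufficiency of semi-hyperbolicity comes from the usual modulus estimate for maps of bounded degree; compare \cite{CJY,HP}.

\begin{proposition}\label{prop:sufficient}
If $f$ is semi-hyperbolic, then $J$ is uniformly disconnected.
\end{proposition}

\begin{proof}
Let $\delta,N$ be the constants of semi-hyperbolicity, with $\delta<\dist(J,H)$. We claim that there is $\delta'\in(0,\delta)$ such that, for $x\in J$ and $y=f^k(x)$,
\begin{equation}\label{eq:doubling}
f^k(\overline B(x,r/2))\subset B(y,\delta')\quad\Longrightarrow\quad f^k(B(x,r))\cap H=\emptyset.
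\end{equation}
Suppose that the left side holds and the right side fails. Then the continuum $f^{-k}(H)$ joins $B(x,r)$ to $\infty$. By the Loewner estimate \cite[\S\S10--12]{Va}, the paths joining it to $\overline B(x,r/2)$ have modulus at least $c_n>0$. Each such path has a subpath, in the component of $f^{-k}(B(y,\delta))$ containing $x$, whose image crosses $B(y,\delta)\setminus B(y,\delta')$. So (Q3) gives
\[ c_n\leq KN\omega_{n-1}(\log(\delta/\delta'))^{1-n},\]
where $\omega_{n-1}$ is the area of the unit sphere. This is false for small $\delta'$, which proves the claim.

Given $x\in J$ and $r<\delta'$, let $k+1$ be the first time at which the left side of \eqref{eq:doubling} fails. It exists because $x\in J$. By the uniform continuity of $f$, the diameter of $f^k(\overline B(x,r/2))$ is bounded below independently of $x$ and $r$. So Lemma \ref{lem:criterion} applies.
\end{proof}

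For the last implication we estimate the time that orbits need to reach $H$. The argument is modelled on the proof of the Carleson estimate for positive harmonic functions \cite{CFMS}.

\begin{proposition}\label{prop:tangents}
Suppose that $f$ has a fixed point in $F(f)$ and that every weak tangent of $J$ has connected and dense complement. Then $J$ is uniformly disconnected.
\end{proposition}

\begin{proof}
Write $d(z)=\dist(z,J)$, and let $\ell(z)$ be the least $k\geq0$ with $f^k(z)\in H$, with $\ell=\infty$ on $J$. Thus $\{\ell\leq k\}=f^{-k}(H)$ is a compact subset of $F(f)$, and $\ell$ is bounded on compact subsets of $F(f)$. There are constants $r_0,c,C,\Theta>0$ for which the following hold whenever $x\in J$ and $r\leq r_0$.
\begin{enumerate}[(a)]
\item There is a point $a(x,r)\in\overline B(x,r/2)$ with $d(a(x,r))\geq cr$.
\item If $z,w\in\overline B(x,r)$ and $d(z),d(w)\geq cr/5$, then $|\ell(z)-\ell(w)|\leq C$.
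\item If $0<\Theta d(z)\leq r_0$, then there is $z'$ with $|z'-z|\leq(\Theta+1)d(z)$ and $\ell(z')\leq\ell(z)-1$.
\end{enumerate}

If (a) failed for all $c$ and $r_0$, some weak tangent would contain a ball.

Fix $c$, and suppose that (b) fails for all $C$ and $r_0$. We obtain $x_j,r_j,z_j,w_j$ with $r_j\to0$ and $\ell(w_j)-\ell(z_j)\to\infty$. We may assume that $A_j^{-1}(J)\to T$, and that $A_j^{-1}(z_j)\to z$ and $A_j^{-1}(w_j)\to w$, where $z,w\notin T$. By (Q1) we may also assume that $g_j=f^{\ell(z_j)}\circ A_j$ converges to a map $g$ on the domain $\R^n\setminus T$. Then $g(z)\in H$. Also $g(w)\in J$, because $\ell(f^{\ell(z_j)}(w_j))\to\infty$. So $g$ is non-constant, and by (Q2) the maps $g_j$ take the value $g(w)\in J$ near $w$ for large $j$. This is impossible as $w\notin T$.

For (c), take $r_0<\dist(J,H)$ and $\Theta\geq2$, so that $\ell(z)\geq1$. Let $x'\in J$ be nearest to $z$. The map $f^{\ell(z)-1}$ sends $x'$ into $J$ and $z$ into $f^{-1}(H)$, and these two sets are a positive distance apart. The $K$-quasiregular maps of the unit ball which omit $H$ are equicontinuous at $0$. So if $\Theta$ is a large enough constant, $f^{\ell(z)-1}$ cannot omit $H$ on $B(x',\Theta d(z))$. This gives (c).

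Now fix $x\in J$ and $r\leq r_0/5$, and put $a=a(x,r)$. Let $z\in B(x,2r)\setminus J$, let $x'\in J$ be nearest to $z$, and choose $I\geq0$ with $r\leq2^Id(z)<2r$. Applying (b) to consecutive terms of
\[ z,\quad a(x',d(z)),\quad a(x',2d(z)),\quad\dots,\quad a(x',2^Id(z)),\quad a\]
gives $\ell(z)\geq\ell(a)-C(I+2)$. Consequently
\begin{equation}\label{eq:close}
\ell(z)\leq\ell(a)-t\quad\Longrightarrow\quad d(z)\leq8r\,2^{-t/C}.
\end{equation}
Choose an integer $t_0$ with $8(\Theta+1)\sum_{t\geq t_0}2^{-t/C}<1$. Suppose that some $z_0\in B(x,r)$ has $\ell(z_0)\leq\ell(a)-t_0$. Using \eqref{eq:close} and (c) alternately, we get points $z_1,z_2,\dots$ in $B(x,2r)$ with $\ell(z_i)\leq\ell(a)-t_0-i$. This contradicts $\ell\geq0$.

Hence $\ell>k$ on $B(x,r)$, where $k=\ell(a)-t_0$, and $k\geq0$ once $r$ is below a fixed threshold. So $f^k$ omits $H$ on $B(x,r)$, while $f^k(x)\in J$ and $f^k(a)\in f^{-t_0}(H)$. Lemma \ref{lem:criterion} applies with $\eta=\dist(J,f^{-t_0}(H))$.
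\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:dim}]
Conditions (i) and (ii) are equivalent by Proposition \ref{prop:necessary}, Lemma \ref{lem:attracting} and Proposition \ref{prop:sufficient}. They imply (iii) by Lemmas \ref{lem:attracting} and \ref{lem:tangent}, since a closed totally disconnected subset of $\R^n$ has connected and dense complement. Proposition \ref{prop:tangents} shows that (iii) implies (i).

If $\dim_AJ<n-1$, then each weak tangent has zero $(n-1)$-dimensional Hausdorff measure, so its complement is connected and dense. This proves the corollary.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

Let $n\geq3$, let $e=(0,\dots,0,1)$ and let $\Pi=\{x_n=0\}$. Let
\[ W(r,\theta,x_3,\dots,x_n)=(r,2\theta,x_3,\dots,x_n)\]
be the winding map. It preserves norms and commutes with the maps $x\mapsto\rho x+te$, $\rho>0$.

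We start from a conformal trap as in \cite[Chapter 21]{IM}, with a branch point $c=0$ that lands on a repelling fixed point. The branch set passes through a sequence of balls $\Delta_j$ shrinking to $c$, and we may alter the map in these balls without changing the orbit of $c$. For $f_2$, an iterate will send part of $\Delta_j$ onto $\Delta_{j-1}$ with degree two. To keep long compositions of these maps uniformly quasiregular, we take them to be factors of Mayer's power map \cite{May}.

\subsection{Factors of a power map}

For $y\in[0,1]^{n-1}$ put $y'=y-(\frac12,\dots,\frac12)$ and
\[ \zeta(y)=\Big(\frac{y'}{|y'|}\sin\pi\|y'\|_\infty,\ \cos\pi\|y'\|_\infty\Big),\]
with $\zeta(y)=e$ at the centre. This is a bi-Lipschitz map onto the upper unit hemisphere; see \cite{Ni}. Extend it to $\R^{n-1}$ by reflecting in the faces of the cubes and in $\Pi$. Then $Z(y,t)=e^t\zeta(y)$ is the Zorich map.

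Let $\gamma=2^{1/(n-1)}$. For $j\geq1$, let $D_j$ double the coordinate $y_l$ with $l\equiv j \pmod{n-1}$. The relations
\[ Q_j(Z(y,t))=Z(D_jy,\gamma t),\qquad Q_j(0)=0\]
define a quasiregular map of $\R^n$ with $|Q_j(x)|=|x|^\gamma$, homogeneous of degree $\gamma$. Each composition $Q_{i+1}\circ\dots\circ Q_j$ corresponds under $Z$ to a diagonal matrix whose entries differ by a factor of at most $2$. So these compositions are uniformly quasiregular. Also $Q_j(\Pi)\subset\Pi$, and $Q_j$ has two inverse branches on each component of $\R^n\setminus\Pi$.

The map $\zeta$ turns $y_l\mapsto1-y_l$ into $x_l\mapsto-x_l$. Hence the fibres of $Q_j$ are the orbits of the half-turn which negates $x_l$ and $x_n$. It follows that $Q_j=\alpha_j\circ W\circ\beta_j$, where $\beta_j$ is a rotation and $\alpha_j$ is a quasiconformal map preserving $\B$. Applying the Annulus Theorem to $\alpha_j$ and $\beta_j$, we get a quasiregular map $\widetilde Q_j$ which equals $Q_j$ on $\B$ and $W$ outside $2\B$, and for which $\B$ and $2\B$ are their own preimages. Only $n-1$ different maps $\widetilde Q_j$ occur.

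\begin{lemma}\label{lem:straighten}
There is $K_1=K_1(n)$ with the following property. Let $Y$ be a closed ball disjoint from $\Pi$, and let $q$ be a branch on $Y$ of $(Q_{i+1}\circ\dots\circ Q_j)^{-1}$. Then there is a $K_1$-quasiconformal map $Y\to q(Y)$ which agrees with $q$ near $\partial Y$ and is a similarity on $\frac12Y$.
\end{lemma}

\begin{proof}
All constants here depend only on $n$. Let $Y=\overline B(x_0,r)$. We have $q=Z\circ\Lambda\circ Z^{-1}$ for a branch of $Z^{-1}$ and a diagonal matrix $\Lambda$ with entries in $(0,1]$ that differ by a factor of at most $2$. Let $\mathcal H$ be the union of the hyperplanes on which some $y_l$, or some $y_l\pm y_{l'}$ with $l\neq l'$, is an integer. Off $\mathcal H$, the map $Z$ is smooth and $|D^2Z|\leq C|DZ|/\dist(\cdot,\mathcal H)$.

The set $Z^{-1}(\frac12Y)$ contains a ball of radius $\rho$ comparable to $r/|x_0|\leq1$. Only boundedly many hyperplanes of $\mathcal H\cup\Lambda^{-1}\mathcal H$ meet this ball. So it contains a ball whose radius and distance from all these hyperplanes are comparable to $\rho$. By the chain rule, $\frac12Y$ contains a ball $B(a,cr)$ on which $q$ is smooth and $r|D^2q|\leq C|Dq|$.

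We now make three changes. First, for a small constant $\epsilon$, use a cut-off function supported in $B(a,2\epsilon r)$ to replace $q$ on $B(a,\epsilon r)$ by its first-order Taylor polynomial at $a$. The derivative in $B(a,2\epsilon r)$ stays within $C\epsilon|Dq(a)|$ of $Dq(a)$, so the new map is injective and uniformly quasiconformal, with the same image.

Second, write $Dq(a)=\mu L$ with $\mu>0$ and $\det L=1$. The matrix $L$ lies in a fixed compact set, so it is joined to the identity by a path $L_s$ of bounded length in $SL(n,\R)$. In $B(a,\epsilon r)$, use the map $q(a)+\mu L_{s(|x-a|)}(x-a)$, where $s$ varies slowly as a function of $\log|x-a|$. This has bounded dilatation, is a homeomorphism onto the same image by degree, and is a similarity on a ball $\overline B(a,c'r)$.

Third, precompose with a uniformly quasiconformal self-map of $Y$ which is the identity near $\partial Y$ and maps $\frac12Y$ onto $\overline B(a,c'r)$ by a similarity.
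\end{proof}

\subsection{A trap with a branch point}

Put $\lambda=1/100$, $v=-10e$, $D=\overline B(v,100)$ and $S(x)=v+\lambda(x-v)$. There is a quasiregular map $f_0:\S^n\to\S^n$ with $f_0^{-1}(D)=S(D)\cup\B$ and
\[
f_0(x)=\begin{cases}
S^{-1}(x), & x\in S(D),\\
v+100\,W(x), & x\in\B,\\
v+2(x-v), & x\notin\inte D.
\end{cases}
\]
To see this, precompose the polynomial $z^2(1-z)$ with a homeomorphism of $\C$, which is a diffeomorphism off two points, so that the resulting map $p$ is a winding map, up to translations, near both critical points and near $\infty$, and $p(z)=z^2/|z|$ near $0$. Then $g(z,y)=(p(z),y)$ on $\C\times\R^{n-2}$ extends to a quasiregular map of $\S^n$. It equals $W$ near $0$, and it is a local diffeomorphism at the only other preimage of $0$.

For small $\epsilon$ we have $g^{-1}(\epsilon\B)=\epsilon\B\cup Y$, where $g$ is a diffeomorphism on $Y$. Choose a further ball $Y'$ on which $g$ is a diffeomorphism, with $g(Y')\cap\epsilon\B=\emptyset$. By the disc theorem there is a diffeomorphism $\kappa_2$ which equals $v+100x/\epsilon$ on $\epsilon\B$ and maps $g(Y')$ onto $\S^n\setminus B(v,200)$. There is then a diffeomorphism $\kappa_1$ mapping $\B$, $S(D)$ and $\S^n\setminus\inte D$ onto $\epsilon\B$, $Y$ and $Y'$ in such a way that $f_0=\kappa_2\circ g\circ\kappa_1$ has the stated form.

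For $j\geq1$ let $\phi_j(x)=\lambda^j(x+10e)$ and $\Delta_j=\phi_j(\B)$. Then $f_0\circ\phi_j=S^{j-1}\circ W$ on $\B$, and $\Delta_j$ is the full preimage of $S^{j-1}(\B)$ in $\B$. Given maps $F_j:\B\to\B$ which are quasiregular with a common dilatation bound and equal $W$ near $\partial\B$, define
\[ f=S^{j-1}\circ F_j\circ\phi_j^{-1}\ \text{ on }\Delta_j,\qquad f=f_0\ \text{ elsewhere}.\]
This map is quasiregular, since the point $0$ is removable. It has a branch point at $0$, and $f(0)=v$ is a repelling fixed point. The first return map to $\B$ is defined on $\bigcup_j\Delta_j$, and it is
\[ R=f^j=F_j\circ\phi_j^{-1}\quad\text{on }\Delta_j.\]
The orbit of any other point of $\B\setminus\{0\}$ tends to $\infty$, and at most two of its steps are not similarities.

\subsection{The inserted maps}

Define families of balls
\[ \mathcal S_1=\{\tfrac14\B\},\qquad \mathcal S_j=\{\Delta_1,\dots,\Delta_{j-2},\lambda^{j-1}\B\}\quad(j\geq2).\]
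With $\Delta_0=\emptyset$, the balls of $\mathcal S_j$ cover $0$ and all $\Delta_l$ with $l\neq j-1$. The balls $3X$, $X\in\mathcal S_j$, and $3\Delta_{j-1}$ are pairwise disjoint.

By the disc theorem, we can compose $W$ on both sides with diffeomorphisms supported in $B(0,3)$ to get a map $A$ such that $A^{-1}(2\B)$ consists of two balls disjoint from $\Pi$, on each of which $A$ is a similarity. Let $W_j$ be obtained from $W$ by inserting a copy of $A$ in $3X$ for each $X\in\mathcal S_j$ and, if $j\geq2$, a copy of $\widetilde Q_j$ in $3\Delta_{j-1}$. Here the copies are conjugates by maps $x\mapsto\rho x+te$.

Put $G_1=W_1$. For $j\geq2$ put $G_j=W_j\circ b_j$, where $b_j(x)=x+10\lambda^{j-1}\chi(|x|)e$ and $\chi$ is the piecewise linear function equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac9{10},\infty)$. The maps $G_j$ are uniformly quasiregular in $j$ and equal $W$ near $\partial\B$. They have two further properties.
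\begin{itemize}
\item For $j\geq2$, we have $G_j^{-1}(\Delta_{j-1})=\lambda^{j-1}\B$, and $G_j(x)=\phi_{j-1}(Q_j(x/\lambda^{j-1}))$ on this ball.
\item For $X\in\mathcal S_j$, both inverse branches of $G_j$ on $2X$ are similarities, and their images miss $\Pi$. For $j\geq2$ this is because the images lie in $3X-10\lambda^{j-1}e$.
\end{itemize}

Let $\Psi_j$ consist of the inverse branches just mentioned together with, for $j\geq2$, all maps $\lambda^{j-1}q\circ\psi'$, where $\psi'\in\Psi_{j-1}$ and $q$ is a branch of $Q_j^{-1}$. By induction, $\Psi_j$ is a finite family of embeddings $\psi:2X\to\inte\B\setminus\Pi$ with disjoint images, where $X\in\mathcal S_i$ for some $i\leq j$.

Each $\psi$ is a similarity, or is a map as in Lemma \ref{lem:straighten} composed with similarities. So there is a $K_1$-quasiconformal map $\widetilde\psi:2X\to\psi(2X)$ which agrees with $\psi$ near the boundary and is a similarity on $X$. Let $h_j$ equal $\widetilde\psi\circ\psi^{-1}$ on $\psi(2X)$ for each $\psi\in\Psi_j$, and the identity elsewhere. The maps $h_j$ are quasiconformal with a common bound. We define $f_2$ by taking
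\[ F_1=G_1\circ h_1^{-1},\qquad F_j=(\phi_{j-1}\circ h_{j-1}\circ\phi_{j-1}^{-1})\circ G_j\circ h_j^{-1}\quad(j\geq2).\]
In terms of the charts $\Phi_j=\phi_j\circ h_j:\B\to\Delta_j$, the return map is
\begin{equation}\label{eq:return}
R(\Phi_j(x))=\begin{cases}
\Phi_{j-1}(Q_j(x/\lambda^{j-1})), & j\geq2\text{ and }|x|\leq\lambda^{j-1},\\
G_j(x)\notin\Delta_{j-1}, & \text{otherwise}.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We first treat $f=f_2$. A \emph{passage} is a segment of an $R$-orbit which starts in some $\Delta_j$, follows the first line of \eqref{eq:return} as long as possible, and ends with one step of the second kind, say from $\Delta_i$. By \eqref{eq:return}, the maps given by passages and by their initial segments have uniformly bounded dilatation.

If a passage ends in a ball $X\in\mathcal S_i$, then it starts in the ball $\Phi_j(\psi(X))=\phi_j(\widetilde\psi(X))$ for some $\psi\in\Psi_j$. On this ball the passage is the similarity $(\phi_j\circ\widetilde\psi)^{-1}$. Its ratio is at least $25$, because the radius of $X$ is at least $25\lambda^j$. If the passage ends in no such ball, then it ends outside $\{0\}\cup\bigcup_l\Delta_l$, and the orbit never returns to $\B$.

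So at almost every point, $f^k$ is a composition of similarities, at most one other passage or initial segment of a passage, and at most two further applications of $f$. Hence $f$ is UQR.

The complement of the basin of $\infty$ is $\{v\}\cup\bigcup_{l\geq0}S^l(L)$, where $L$ is its intersection with $\B$. The set $L\setminus\{0\}$ is covered by the disjoint balls $\phi_j(\widetilde\psi(X))$, which accumulate only at $0$. A non-degenerate continuum in $L$ would lie in one of these balls, and would be mapped to a continuum in $L$ at least $25$ times as large. This cannot be repeated indefinitely, so there is no such continuum. Thus the complement of the basin is totally disconnected. It is therefore the boundary of the basin, so it equals $J(f)$, and it is a Cantor set.

Let $U$ be the union of the sets $\Phi_j(\psi(\inte2X))$ over all $j$ and all $\psi\in\Psi_j$. By \eqref{eq:return} and the definition of $\Psi_j$, we have $R^{-1}(U)\subset U$, and $f$ is locally injective on $U$. Hence the open set $U^*=\bigcup_{l\geq0}S^l(U)$ misses $\mathcal B(f)$ and satisfies $f^{-1}(U^*)\subset U^*$. So it misses $\mathcal P(f)$. As $U^*\supset J(f)\setminus\{0,v\}$, we get $\mathcal B(f)\cap J(f)=\{0\}$ and $\mathcal P(f)\cap J(f)=\{0,v\}$.

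We next show that $J(f)$ is not porous. Put $J_i=\Phi_i^{-1}(J(f)\cap\Delta_i)$. Every $\Delta_l$ meets $J(f)$. By the second line of \eqref{eq:return}, $J_i$ therefore contains a point of norm comparable to $\lambda^l$ for each $l=1,\dots,i-2$. So $Z^{-1}(J_i)$ is $C$-dense in a slab $\R^{n-1}\times I$ with $|I|\geq i-2$, where $C$ is independent of $i$.

Given $s\geq1$, take $i=2^s+2$ and $j=i+(n-1)s$. In Zorich coordinates, $(n-1)s$ steps of the first kind form a similarity of ratio $2^s$. Hence $Z^{-1}(J_j)$ is $C2^{-s}$-dense in a slab of thickness at least $1$. In other words, $J_j$ is $C'2^{-s}\rho$-dense in some shell $\{\rho\leq|x|\leq2\rho\}$. The maps $\Phi_j$ are quasiconformal on $\R^n$ with a common bound, so they are uniformly quasisymmetric. Letting $s\to\infty$, we see that some weak tangent of $J(f)$ contains a ball. So $\dim_AJ(f_2)=n$, and $J(f_2)$ is not uniformly disconnected by Lemma \ref{lem:tangent}.

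For $f_1$ take $F_j=G_1$ for every $j$. The arguments above concerning dilatation, the Julia set and the post-branch set apply with $\mathcal S_j=\mathcal S_1$, $\Psi_j=\Psi_1$ and $h_j$ the identity, every passage now being a single step. Write $\Psi_1=\{\psi_1,\psi_2\}$. Since $\phi_{j+1}=\lambda\phi_j$, we have
\[ L=\lambda L\cup\phi_1(\psi_1(L))\cup\phi_1(\psi_2(L)).\]
This is a disjoint union of similar copies of $L$, so $L$ is uniformly disconnected. The distance from each $S^l(L)$ to the rest of $J(f_1)$ is comparable to its diameter and to its distance from $v$. Hence $J(f_1)$ is uniformly disconnected.
\end{proof}

\section{Self-similar wild Cantor sets in all dimensions}\label{sec:wild}

The topology in this section is that of Blankinship's necklaces \cite{Bl}, which we handle with the notion of centrality of Daverman and Edwards \cite{DE}. Self-similarity is obtained by using Nash's theorem to place a flat torus inside a prescribed thickened torus.

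Let $\T=\R/\Z$ and let $\D\subset\C$ be the closed unit disc. A \emph{tube} is a smooth manifold $M$ identified with $\T^m\times\D$ for some $m\geq1$. Its \emph{core} is $\T^m\times\{0\}$, and a \emph{meridian} is a circle $\{t\}\times\partial\D$.

Let $\Sigma$ be a compact connected planar surface and let $u:(\Sigma,\partial\Sigma)\to(M,\partial M)$ be a map. The class of $u|_{\partial\Sigma}$ in $H_1(\partial M)$ is an integer multiple $\nu(u)$ of the meridian, and $\nu(u)$ is the intersection number of $u$ with the core. Since $\partial M$ is a torus, $\nu(u)=0$ if and only if $u|_{\partial\Sigma}$ extends to a map $\Sigma\to\partial M$. A compact set $Y\subset\inte M$ is \emph{central} if $\nu(u)=0$ for every such $u$ whose image misses $Y$.

\begin{lemma}\label{lem:central}
Let $M$ be a tube and let $Y\subset\inte M$ be compact.
\begin{enumerate}[(i)]
\item If $Y$ contains the image of a map $\T^m\to\inte M$ homotopic to the core, then $Y$ is central.
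\item If $Y$ is central, then so are $Y\times\T^l$ in $M\times\T^l$ and the preimage of $Y$ in any finite cover of $M$.
\item If a central set is a finite disjoint union of tubes $M_i$ of full dimension, and $Y_i$ is central in $M_i$, then $\bigcup_iY_i$ is central in $M$.
\item If $M\subset\R^{m+2}$ and $Y$ is central, then the meridian is not contractible in $\R^{m+2}\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the homotopy invariance of intersection numbers. For (ii), project $u$ to $M$; this does not change $\nu(u)$.

For (iii), let $u$ miss $\bigcup_iY_i$ and make it transverse to each $\partial M_i$. Each component of $u^{-1}(M_i)$ is a planar surface, on which $u$ can be redefined so as to map into $\partial M_i$. After a push along a collar, the new map misses all the $M_i$ and has the same boundary values. So $\nu(u)=0$.

For (iv), push the meridian slightly out of $M$. The same surgery would turn a singular disc missing $Y$ into one missing $M$. This is impossible, as the meridian links the core.
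\end{proof}

\begin{lemma}\label{lem:periodic}
For each $m\geq1$ there is a tube $M_0\subset\R^m\times\inte\D$ of dimension $m+2$ whose translates by $\Z^m$ are disjoint, and such that the union of these translates projects to a central subset of $(\R/N\Z)^m\times\D$ whenever $4\mid N$.
\end{lemma}

\begin{proof}
First let $m=1$. Let $C_0$ be the ellipse $\{(\frac34\cos\theta,\frac12\sin\theta)\}$ in $\R\times[-1,1]\subset\R\times\D$, and let $\tau(t,z)=(t+1,iz)$. The curves $\tau^k(C_0)$ form an infinite chain, which is invariant under translation by $2$. Its image in $V=(\R/2\Z)\times\D$ is the Bing double.

We recall why this link is central. Embed $V$ in $\S^3$ in the standard way. The two curves and the core of the complementary solid torus form the Borromean rings. So the complement of the two curves in $\S^3$ has free fundamental group $\langle a,b\rangle$, in which the longitude of $V$ is trivial and the meridian is conjugate to $[a,b]^{\pm1}$. In the Heisenberg quotient of this group, $[a,b]$ is central and has infinite order. If $u:(\Sigma,\partial\Sigma)\to(V,\partial V)$ misses the two curves, then a product of conjugates of its boundary loops is trivial. So $[a,b]^{\nu(u)}=1$ in the quotient, and $\nu(u)=0$.

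By Lemma \ref{lem:central}(ii), the chain is central in $(\R/N\Z)\times\D$ for even $N$. The diffeomorphism $(t,z)\mapsto(t,e^{-i\pi t/2}z)$ conjugates $\tau$ to translation by $1$, and it descends to $(\R/N\Z)\times\D$ if $4\mid N$. Thickening the resulting curve in $\T\times\D$, we get a null-homotopic smooth embedding $w:\T\times\D\to\inte(\T\times\D)$ whose image has central preimage in $(\R/N\Z)\times\D$ whenever $4\mid N$.

For general $m$, let $P=\T^m\times\D$, and let $w_i:P\to P$ act as $w$ on the $i$-th circle and the disc, and as the identity on the other circles. Put $P_i=w_1\circ\dots\circ w_i(P)$ and $P_0=P$. On $\pi_1(P)$, the map $w_1\circ\dots\circ w_i$ kills the first $i$ generators and fixes the others. So each component of the preimage of $P_{i-1}$ in $(\R/N\Z)^m\times\D$ is a copy of
\[ \T^{i-1}\times(\R/N\Z)^{m-i+1}\times\D.\]
In this copy, the preimage of $P_i$ is the product of the thickened $N$-link chain with a torus. By Lemma \ref{lem:central}(ii) and (iii) and induction, the preimage of $P_m$ is central. Finally, $P_m$ is null-homotopic in $P$, so it lifts to a tube $M_0\subset\R^m\times\D$.
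\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $m=n-2$, and regard the tube $M_0$ of Lemma \ref{lem:periodic} as a subset of $\R^n$. Let $M\subset\inte M_0$ be a thinner tube with the same core. Put $s=\dist(M,\partial M_0)$, and fix $\eta>0$ with $\eta|x|<s/4$ on $M_0$.

Nash's theorem \cite{Na} says that a strictly short embedding of a closed Riemannian $m$-manifold in $\R^{m+2}$ can be uniformly approximated by isometric $C^1$ embeddings. Apply it to the core of $M$, with the flat metric of $\T^m$ scaled by a large factor $L$. We get a $C^1$ embedding $\T^m\to\inte M$ which is homotopic to the core and multiplies all lengths by $L$. Let $\iota_0$ be a smooth embedding which is $C^1$-close to it. The normal bundle of $\iota_0$ is oriented of rank two and has zero Euler class \cite[Corollary 11.4]{MS}, so it has a smooth orthonormal frame $\xi_1,\xi_2$. Define
\[ \iota(t,z)=\iota_0(t)+L\big(z_1\xi_1(t)+z_2\xi_2(t)\big),\qquad t\in\R^m,\ z=z_1+iz_2.\]
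If $\iota_0$ is close enough, then for every $t$ the matrix $L^{-1}D\iota(t,0)$ is within $\eta$ of an orthogonal matrix $O_t$.

Now let $N>L$ be a large multiple of $4$. Then $\iota$ embeds $\T^m\times N^{-1}\D$ in $\inte M$, and the image is central in $M$ by Lemma \ref{lem:central}(i). For $k\in\{0,\dots,N-1\}^m$, regarded as a point of $\R^m\times\{0\}$, put
\[ \iota_k(x)=\iota\Big(\frac{x+k}N\Big),\qquad \sigma_k(x)=\iota\Big(\frac kN\Big)+\frac LN\,O_{k/N}\,x.\]
By Lemmas \ref{lem:periodic} and \ref{lem:central}(iii), the tubes $\iota_k(M_0)$ are disjoint and their union is central in $M$.

By Taylor's formula, $u_k=\sigma_k^{-1}\circ\iota_k$ satisfies
\[ |u_k(x)-x|\leq\eta|x|+C/N<s/2\qquad(x\in M_0)\]
for large $N$, where $C$ does not depend on $k$ or $N$. By degree theory, $u_k(\inte M_0)$ contains the open $s/2$-neighbourhood of $M$. The straight-line homotopy from the core of $M$ to its image under $u_k$ stays in this neighbourhood. So $M$ is central in $u_k(M_0)$ by Lemma \ref{lem:central}(i). Equivalently, $\sigma_k(M)$ is central in $\iota_k(M_0)$.

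Thus the contracting similarities $\sigma_k$ map $M$ onto disjoint tubes in $\inte M$ whose union is central. By Lemma \ref{lem:central}(iii), the union $X_l$ of the images of $M$ under all $l$-fold compositions is central for every $l$. A singular disc missing $X=\bigcap_lX_l$ misses some $X_l$. By Lemma \ref{lem:central}(iv), no such disc bounds the meridian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Take $M$ and $X$ from Theorem \ref{thm:wild}, and let $\mathcal C'$ be a copy of $\mathcal C$ on a line disjoint from $M$. Both $X$ and $\mathcal C'$ are disjoint unions of similar copies of themselves. So $E=X\cup\mathcal C'$ is compact, uniformly perfect and uniformly disconnected.

Suppose that $E=J(f)$ for a UQR map $f$ of $\S^n$. By Theorem \ref{thm:main}, $f$ is semi-hyperbolic. In particular, the local indices $i(x,f^k)$ are bounded over all $x\in E$ and $k\geq1$.

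By Lemma \ref{lem:expand} there is $k$ such that $O=\mathcal C'\cap f^{-k}(X)$ is non-empty. This set is relatively open in $E$, so $f^l(O)=E$ for some $l\geq k$. If $O\subset\mathcal B(f^k)$, then every point of $E$ has a preimage under $f^l$ which lies in $E$ and has index at least $2$. Then $f^{lj}$ has index at least $2^j$ somewhere on $E$ for every $j$, which is impossible. So there is $x\in O$ at which $f^k$ is a local homeomorphism.

Let $V$ be a small ball centred at $x$, and let $V'=f^k(V)\subset\R^n$. Since $n\geq3$ and $V\cap E$ is a closed, totally disconnected subset of a diameter of $V$, the set $V\setminus E$ is simply connected. By complete invariance, so is $V'\setminus E$. But $V'$ is a neighbourhood of a point of $X$, so it contains $\sigma(M)$ for some composition $\sigma$ of the similarities defining $X$. The meridian of $\sigma(M)$ lies in $V'\setminus E$, and by Theorem \ref{thm:wild} it is not contractible even in the larger set $\R^n\setminus\sigma(X)$. This contradiction completes the proof.
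\end{proof}

\end{document}
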